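\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\OP}{O_{\bP}}
\newcommand{\gP}{\gtrsim_{\bP}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dn}[1]{\|#1\|_{\diamond}}

\title{The optimal rate of Brownian approximation\\ for fully pushed stochastic fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a reaction-diffusion front of speed $\alpha\in[0,3/2)$ under Wright--Fisher noise of variance $1/N$. This is the fully pushed regime studied by Etheridge, Forien, Hughes and Penington. For general front-like initial data, we couple the solution with a travelling wave shifted by a Brownian motion with drift. Over times of order $N$, the uniform distance between the two is of order $\sqrt{\log N/N}+N^{2\alpha-3}$. No coupling does better, so the accuracy of the Brownian description changes at $\alpha=5/4$. We also find the optimal rate in the weighted $L^2$ norm used by those authors, in which convergence turns out to hold only for $\alpha<1$, and we show that the support reaches $2\log N+O(1)$ ahead of the front.
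\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Birzu, Hallatschek and Korolev \cite{BHK} predicted that a fully pushed front in a population of density $N$ keeps its shape, and that its position diffuses on the time scale $N$. Etheridge, Forien, Hughes and Penington \cite{EFHP} stated a limit theorem to this effect for initial data close to the travelling wave, and computed the drift and variance of the limit. We determine the exact order of the error in this approximation.

\subsection{Summary of the main results}

Let $f\in C^2([0,1])$ have Lipschitz second derivative, with $f(0)=f(1)=0$ and $f'(1)<0$. Suppose that for some $\alpha\in[0,3/2)$ there is a decreasing solution of
\[
m''+\alpha m'+f(m)=0,\qquad m(-\infty)=1,\qquad m(x)\sim k_0e^{-x}\ \text{ as }x\to\infty .
\]
Then $f'(0)=\lambda:=\alpha-1<1/2$. This is the setting of \cite{EFHP}, with $\alpha=0$ also allowed. An example is $f(u)=u(1-u)(2u-1+\alpha)$. Put
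\[
m_a=m(\cdot-a),\qquad \varphi=-m',\qquad \psi(x)=\varphi(x)e^{\alpha x}\Big/\int\varphi(y)^2e^{\alpha y}dy .
\]
By standard ODE asymptotics, $\varphi>0$, $|m''|+|m'''|\le C\varphi$, $\varphi$ decays exponentially at $-\infty$, and $\varphi=k_0e^{-x}(1+O(e^{-x}))$ at $+\infty$. Let $P_t$ be the semigroup generated by $L=\partial_{xx}+\alpha\partial_x+f'(m)$, with kernel $P_t(x,y)$. Writing $\ip{g,h}=\int gh\,dx$, define
\begin{gather*}
\Upsilon(y)=-\frac\alpha4\psi(y)^2+\frac12\int_0^\infty\ip{\psi f''(m),P_t(\cdot,y)^2}\,dt,\\
\mu=-\ip{\Upsilon,m(1-m)},\qquad \sigma^2=\ip{\psi^2,m(1-m)} .
\end{gather*}
These are the constants $\mu_{(\alpha)}$ and $\sigma^2_{(\alpha)}$ of \cite{EFHP}.

\begin{assumption}\label{ass}
The measurable functions $u_0^N:\R\to[0,1]$ converge uniformly to a function $u_0$ with $u_0(-\infty)=1$. For large $N$ we have $u_0^N(x)\le Ce^{-x/2}$ on $\R$, $u^N_0=1$ on $(-\infty,-N]$, and $u_0^N=0$ on $[\frac32\log N,\infty)$.
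\end{assumption}

Any fixed initial condition with compact interface qualifies. So do the data of \cite{EFHP}, along subsequences, once the small exponent there is small enough. Indeed, their $L^2$ and H\"older conditions give $|u_0^N-m_a|\le CN^{-c}$ for $|x|\le c\log N$, and their tail conditions cover the rest of the line.

Let $\dot W$ be space-time white noise. By \cite[Theorem 1.1 and Section 2]{MMR}, the equation
\[
\partial_tu=\partial_{xx}u+f(u)+\sqrt{u(1-u)/N}\;\dot W
\]
started from $u_0^N$ has a $[0,1]$-valued mild solution $u^N$. It is unique in law, continuous for $t>0$, and has an interface that is bounded on bounded time intervals. Set $v_t(x)=u^N_t(x+\alpha t)$ and $\|w\|_{2,\alpha}^2=\int w^2e^{\alpha x}dx$. Fix $T>0$ and let $I_N=[N^{-1}\log^2N,T]$. We write $X_N=\OP(a_N)$ if $X_N/a_N$ is tight as $N\to\infty$, and $X_N\gP a_N$ if $a_N/X_N$ is.

\begin{theorem}\label{thm:up}
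Under Assumption \ref{ass} there are, on an extension of the probability space, processes $\xi^N_t=\xi^N_0-\mu t+\sigma B^N_t$, with $B^N$ a standard Brownian motion, such that
\begin{equation}\label{eq:sup}
\sup_{t\in I_N}\|v_{Nt}-m_{\xi^N_t}\|_\infty=\OP\Big(\sqrt{\tfrac{\log N}{N}}+N^{2\alpha-3}\Big).
\end{equation}
If $0<\alpha<1$, they can be chosen so that
\begin{equation}\label{eq:L2}
\sup_{t\in I_N}\|v_{Nt}-m_{\xi^N_t}\|_{2,\alpha}=\OP\Big(\sqrt{\tfrac{\log N}{N}}+N^{\alpha-1}\Big).
\end{equation}
The variables $\xi_0^N$ converge in probability to the asymptotic shift $\zeta(u_0)$ of the deterministic solution. If $u_0$ is a shift of $m$, then both suprema, taken over all of $[0,T]$, tend to $0$ in probability.
\end{theorem}

Neither rate can be improved, and the restriction $\alpha<1$ is necessary.

\begin{theorem}\label{thm:low}
Under Assumption \ref{ass} the following hold.
\begin{enumerate}
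\item[(a)] Let $\xi^N$ be Brownian motions with bounded drift and variance coefficients and arbitrary starting points, coupled with $u^N$ in any way. Then the left side of \eqref{eq:sup} is $\gP\sqrt{\log N/N}+N^{2\alpha-3}$.
\item[(b)] If $0<\alpha<3/2$, then $\sup_{t\in I_N}\inf_{a\in\R}\|v_{Nt}-m_a\|_{2,\alpha}\gP\sqrt{\log N/N}+N^{\alpha-1}$.
\item[(c)] $\sup_{t\le NT}\sup\{x:v_t(x)>0\}=2\log N+\OP(1)$.
\end{enumerate}
\end{theorem}

The exponents have a simple interpretation. Individuals, of mass $1/N$ each, reach the point $x$ at a rate of order $Ne^{-x}$. Within time $N$ one of them gets to $2\log N$, where it contributes $N^{\alpha-1}$ to $\|v_t\|_{2,\alpha}$. Its descendants move the front by about $\psi(2\log N)/N\asymp N^{2\alpha-3}$ in logarithmic time. For $\alpha>5/4$, a Brownian path cannot follow this displacement.

\subsection{Relation to existing literature}

The main theorem of \cite{EFHP} asserts, for $0<\alpha<3/2$ and without a rate, that $\sup_{t\le T}\|v_{Nt}-m_{\xi^N_t}\|_{2,\alpha}\to0$ for some $\xi^N$ whose increments converge in law to $-\mu t+\sigma B_t$. Theorem \ref{thm:up} contains this for $\alpha<1$, and establishes the same limiting motion for the whole range in the uniform norm.

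By Theorem \ref{thm:low}(b), the assertion about $\|\cdot\|_{2,\alpha}$ fails when $\alpha\ge1$. By Theorem \ref{thm:low}(c), the bound $(1+c)\log N$ on the support in \cite[Section 5]{EFHP} fails for every $\alpha$ when $c<1$. The difficulty appears to lie in Section 5.1 there: the gambler's ruin parameter $q$ depends on $\delta$ through the time step, but $\delta$ is later chosen small in terms of $q$. We therefore use no result of \cite{EFHP}. We do not address their conjecture on the sign of $\mu$.

For interfaces driven by additive noise, see \cite{Fun,BDP,XZZ}. Khain, Meerson and Sasorov \cite{KMS} argued heuristically that the leading particles correct the diffusion constant even for strongly pushed fronts. The role of far-reaching particles in branching models of pushed fronts is analysed in \cite{Tou,ST}.

\paragraph{Overview of the proof.}
We recentre the solution at discrete times, an idea from \cite{BDP}, and work in Sattinger's weighted uniform norms \cite{Sat}. As in \cite{Kat,Fun,EFHP}, the drift is read off from the asymptotic shift of the deterministic flow. We need only its Taylor expansion at $m$. The leading edge is controlled through $\int e^xv_t\,dx$, which is close to a martingale plus a positive multiple of $t$. This fact drives both the upper and the lower bounds. A plain time change would lose a factor $\sqrt{\log N}$ when $\alpha>5/4$, so we first divide the martingale part of the position by its recent volatility.

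\section{Coordinates along the manifold of travelling waves}\label{sec:coord}

The results of this section are deterministic and are proved in Section \ref{sec:det}. Constants $c,C>0$ do not depend on $N$ and may change from line to line. For $\theta\in(\lambda^+,1)$ let
\[
\|w\|=\sup_x e^{\theta x^+}|w(x)| .
\]
For functions, $O(\cdot)$ refers to this norm unless stated otherwise. We have $L\varphi=0$, $L^*\psi=0$ and $\ip{\psi,\varphi}=1$. Put $\Pi w=w-\ip{\psi,w}\varphi$. Differentiating the wave equation twice gives $Lm''=-f''(m)\varphi^2$, so
\begin{equation}\label{eq:orth}
\ip{\psi f''(m),\varphi^2}=0 .
\end{equation}
If $G_t(x,y)$ is the Gaussian kernel of $\partial_{xx}+\alpha\partial_x$, then $0\le P_t\le e^{Ct}G_t$.

\begin{lemma}\label{lem:lin}
For small $\beta\ge0$ and $\lambda_*\in[\lambda\vee\frac14,\frac12)$,
\begin{align}
\|P_t\Pi w\|&\le Ce^{-ct}\|w\|, && t\ge0,\label{eq:gap}\\
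|P_t(x,y)-\varphi(x)\psi(y)|&\le Ce^{-ct}e^{\theta(y^+-x^+)-\beta(y^--x^-)}, && t\ge1,\label{eq:ker}\\
P_t(x,y)&\le Ce^{\lambda_*y^+}, && t\ge1,\label{eq:ker2}\\
\|P_t(w(\cdot+h)-w)\|&\le C|h|t^{-1/2}\|w\|, && |h|,t\le1.\label{eq:shift}
\end{align}
\end{lemma}

Given a $[0,1]$-valued path $v$, an integer $n_0$ and a real number $\eta_{n_0}$, define for integers $n\ge n_0$ and $t\in[n,n+1)$
\begin{equation}\label{eq:frames}
\bar v_t=v_t(\cdot+\eta_n),\qquad w_t=\bar v_t-m,\qquad \eta_{n+1}=\eta_n+\ip{\psi,w_{(n+1)-}} .
\end{equation}
Let $Q(w)=f(m+w)-f(m)-f'(m)w$, and suppose that on each such interval
\begin{equation}\label{eq:mild}
w_t=P_{t-n}w_n+Z^n_t+\int_n^tP_{t-s}Q(w_s)\,ds .
\end{equation}
Set $\nu_n=\sup_{t\in[n,n+1]}\|Z^n_t\|$ and $\rho_n=\|w_n\|+\nu_n$. By Gronwall's lemma, $\sup_{[n,n+1)}\|w_t\|$ and $|\eta_{n+1}-\eta_n|$ are at most $C\rho_n$. Define also
\[
\hat w_{n_0}=w_{n_0},\qquad \hat w_{n+1}=\Pi(P_1\hat w_n+Z^n_{n+1}),\qquad d_n=\sum_{n_0\le j<n}e^{-c(n-j)}\rho_j^2 .
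\]

\begin{lemma}\label{lem:rec}
There is $\delta_*>0$ such that, if $\|w_{n_0}\|\le\delta_*$ and $\nu_j\le\delta_*$ for $n_0\le j<n$, then $|\eta_{j+1}-\eta_j|\le1$ for these $j$, and
\begin{gather}
\|w_n\|+\|\hat w_n\|\le Ce^{-c(n-n_0)}\|w_{n_0}\|+C\sum_{n_0\le j<n}e^{-c(n-j)}\nu_j,\label{eq:stab}\\
\|P_s(w_n-\hat w_n)\|\le Cs^{-1/2}d_n,\qquad 0<s\le1.\label{eq:hat}
\end{gather}
\end{lemma}

Let $\Phi_t$ be the flow of $\partial_tv=\partial_{xx}v+\alpha\partial_xv+f(v)$. When $\|\Phi_tv-m_a\|\to0$ we write $a=\zeta(v)$.

\begin{proposition}\label{prop:phase}
If $\theta<1/2$, then $\zeta(u_0)$ exists. If $0\le m+w\le1$ and $\|w\|\le\delta_*$, then $\zeta(m+w)$ exists and
\[
\zeta(m+w)=\ip{\psi,w}-\frac\alpha4\ip{\psi,w}^2+\frac12\int_0^\infty\ip{\psi f''(m),(P_tw)^2}\,dt+O(\|w\|^3).
\]
\end{proposition}

By \eqref{eq:orth} and \eqref{eq:gap}, the integrand is at most $Ce^{-ct}\|w\|^2$ in absolute value.

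\section{Proof of the main result}\label{sec:main}

Fix $\lambda_*\in[\lambda\vee\frac14,\frac12)$ and put
\begin{gather*}
z=N^{2\lambda_*-1},\qquad \epsilon=z+\sqrt{\log N/N},\qquad \kappa=(1-2\lambda_*)/4,\\
\ell=\lfloor\tfrac13\log^2N\rfloor,\qquad T_N=\lceil N(T+1)\rceil .
\end{gather*}
Choose $\theta\in(\lambda_*,\frac12)$ so close to $\lambda_*$ that
\begin{equation}\label{eq:theta}
1-2\theta>\tfrac56(1-2\lambda_*),\qquad 3\theta\le4\lambda_* .
\end{equation}
Let $\dn{w}=\|w\|_\infty+\|w\|_{2,\alpha}$ if $0<\alpha\le2\lambda_*$, and $\dn w=\|w\|_\infty$ otherwise. In both cases $\dn w\le C\|w\|$.

Take $n_0$ with $\|(\Phi_{n_0}u_0)(\cdot+\zeta(u_0))-m\|\le\delta_*/2$. Set $\eta_n=\zeta(u_0)$ for $n\le n_0$, and use the recursion in \eqref{eq:frames} afterwards. This defines $\bar v_t$ and $w_t$ for all $t\ge0$. Let $M$ be the martingale measure driving $\bar v$, of intensity $N^{-1}\bar v_s(1-\bar v_s)\,dy\,ds$. Then \eqref{eq:mild} holds with
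\[
Z^n_t(x)=\int_n^{t\wedge(n+1)}\!\!\int P_{t-s}(x,y)\,M(ds\,dy),\qquad t\ge n .
\]
This process is continuous in $\|\cdot\|$, because the noise acts on a bounded region.

For a fixed $K\in\R$ let $R=2\log N+K$ and $R_t=R-2(t-\lfloor t\rfloor)$. Define
\begin{align*}
\tau_0&=\inf\{t:\|Z^n_t\|\ge N^{-\kappa}\text{ for some $n$ with }t\in[n,n+1]\},\\
\tau_1&=\inf\{t:\bar v_t(x)>0\text{ for some }x>R_t\},\qquad \tau=\tau_0\wedge\tau_1\wedge T_N .
\end{align*}
Assumption \ref{ass} implies $\|u_0^N-u_0\|\to0$. By Gronwall's lemma, $\|v_t-\Phi_tu_0\|=o(1)$ for bounded $t\le\tau_0$. So Lemma \ref{lem:rec} applies from time $n_0$, and for large $N$
\begin{equation}\label{eq:delta}
\|w_t\|\le\delta_t:=C(e^{-ct}+N^{-\kappa}),\qquad |\eta_n-\eta_{n-1}|\le\delta_n\wedge1\qquad(t,n\le\tau_0).
\end{equation}
In the next proposition and in Sections \ref{sec:stab} and \ref{sec:motion}, $M$ is switched off at time $\tau$, and $\rho_n=0$ for $n\ge\tau$.

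\begin{proposition}\label{prop:apriori}
We have $\bP(\tau=\tau_0)\to0$ and $\bP(\tau<T_N)\le Ce^{-K}+o(1)$, with $C$ independent of $K$. For each $K$,
\[
\sum_{n\ge\ell-1}\E\rho_n^2\le C,\qquad \sum_{n\ge\ell-1}\E\rho_n^4\le C(N^{-1}+z^{5/2})\le Cz^2,\qquad \sum_{n\ge\ell-1}\E\rho_n^3\le Cz .
\]
\end{proposition}

Since $K$ is arbitrary, a bound of the form $\OP(\cdot)$ need only be proved on the event $\{\tau=T_N\}$, with constants that may depend on $K$. In particular, without any stopping, $\bP(\tau_0<T_N)\to0$ and
\begin{equation}\label{eq:maxrho}
\max_{\ell-1\le n<T_N}\rho_n^2=\OP(N^{-1/2}+z^{5/4}).
\end{equation}
Let $\M_t=\int_\ell^t\int\psi\,dM$ and $V_t=\ip{\psi^2,\bar v_t(1-\bar v_t)}$, so that $d\ip{\M}_t=N^{-1}V_t\,dt$.

\begin{proposition}\label{prop:shape}
$\sup_{3\ell\le t<T_N}\dn{w_t}=\OP(\epsilon)$.
\end{proposition}

\begin{proposition}\label{prop:drift}
$\max_{\ell\le n<T_N}|\eta_n-\eta_\ell-\M_n+\mu(n-\ell)/N|=\OP(z)$.
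\end{proposition}

\begin{proposition}\label{prop:clock}
Let $H=N\epsilon^2$ and $J_t=H^{-1}\int_\ell^te^{-(t-s)/H}(V_s-\sigma^2)\,ds$. Then $\int_\ell^{T_N}J_t^2\,dt=\OP(H)$.
\end{proposition}

\begin{lemma}\label{lem:coupling}
Let $\cN$ be a continuous local martingale started at $0$, and put $\Theta_t=e^{-t}+\int_0^te^{s-t}d\ip{\cN}_s$. On an extension of the probability space there is a Brownian motion $B$ such that, for all $t_1,A,x>0$,
\[
\bP\Big(\sup_{t\le t_1}|\cN_t-B_t|>x,\ \int_0^{t_1+1}(\Theta_t-1)^2dt\le A\Big)\le \frac{C_A}{x},
\]
where $C_A$ depends only on $A$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:up}]
Apply Lemma \ref{lem:coupling} to $\cN_t=\M_{\ell+Ht}/(\sigma\epsilon)$ with $t_1=NT/H$. Here $\Theta_t-1=J_{\ell+Ht}/\sigma^2$, so $\int_0^{t_1+1}(\Theta_t-1)^2dt=\OP(1)$ by Proposition \ref{prop:clock}. Rescale the resulting Brownian motion and prefix an independent piece of length $\ell/N$. This gives a standard Brownian motion $B^N$ with
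\[
\sup_{\ell\le t\le NT}\big|\M_t-\sigma(B^N_{t/N}-B^N_{\ell/N})\big|=\OP(\epsilon).
\]
Put $\xi_0^N=\eta_\ell+\mu\ell/N-\sigma B^N_{\ell/N}$. Proposition \ref{prop:drift} and L\'evy's modulus of continuity give $\sup_{t\in I_N}|\eta_{\lfloor Nt\rfloor}-\xi^N_t|=\OP(\epsilon)$.

For fixed $n$, $v_n\to\Phi_nu_0$ in probability. By \eqref{eq:delta}, $\|v_n-m_{\eta_n}\|_\infty\le\delta_n$ and $|\eta_\ell-\eta_n|\le C(e^{-cn}+\ell N^{-\kappa})$. Letting $N$ and then $n$ tend to infinity shows that $\xi_0^N\to\zeta(u_0)$ in probability. In particular $\max_{n\le NT}|\eta_n|=\OP(1)$. Proposition \ref{prop:shape} now gives
\[
\sup_{t\in I_N}\dn{v_{Nt}-m_{\xi^N_t}}=\OP(\epsilon).
\]
The choice $\lambda_*=\lambda\vee\frac14$ yields \eqref{eq:sup}, and $\lambda_*=\frac\alpha2\vee\frac14$ yields \eqref{eq:L2}. If $u_0$ is a shift of $m$, take $n_0=0$. Then \eqref{eq:stab} shows that $\|w_t\|$ and $\eta_{\lfloor t\rfloor}-\eta_0$ are $o(1)$ for $t\le\tau_0\wedge\log^2N$, which proves the last claim.
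\end{proof}

\subsection*{Outline of the remaining sections}
Section \ref{sec:edge} treats the leading edge. Propositions \ref{prop:apriori} and \ref{prop:shape} are proved in Section \ref{sec:stab}, and Propositions \ref{prop:drift} and \ref{prop:clock} in Section \ref{sec:motion}. Theorem \ref{thm:low} is proved in Section \ref{sec:low}, and Lemma \ref{lem:coupling} in the appendix.

\section{The right interface}\label{sec:edge}

The constants in this section do not depend on $K$, provided $N$ is large in terms of $K$. Let
\begin{gather*}
\tilde f(u)=f(u)-\lambda u,\qquad \chi(b)=(b-1)(b-\lambda),\\
X^b_t=\int e^{bx}\bar v_t\,dx,\qquad \Lambda_t=\int\frac{1-\bar v_t}{1+e^x}\,dx .
\end{gather*}
Between integer times, for smooth $\phi$,
\begin{equation}\label{eq:weak}
d\ip{\phi,\bar v_t}=\big[\ip{\phi''-\alpha\phi'+\lambda\phi,\bar v_t}+\ip{\phi,\tilde f(\bar v_t)}\big]dt+\int\phi(y)M(dt\,dy).
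\end{equation}
The compact interface allows $\phi$ to grow exponentially at $+\infty$. For $\phi=e^{bx}$, the first term in the bracket is $\chi(b)X^b_t$. Before $\tau_0$ we have pointwise
\begin{equation}\label{eq:ft}
|\tilde f(m)|\le Ce^{-2x^+},\qquad|\tilde f(\bar v_t)-\tilde f(m)|\le C|w_t|(m+\bar v_t)\le C\delta_t(e^{-(1+\theta)x^+}+\bar v_t).
\end{equation}
If $|\phi'|\le C\phi$, recentring at time $n$ multiplies $\ip{\phi,\bar v}$ by $e^{O(\delta_n)}$. Moreover
\[
\int_s^t\delta_r\,dr+\sum_{s<n\le t}\delta_n\le C+CN^{-\kappa}(t-s).
\]
So in Gronwall's lemma, the terms containing $\delta$ change only the constants whenever the decay rate is much larger than $N^{-\kappa}$.

\begin{lemma}\label{lem:first}
For $b\in(\lambda^+,1)$ and any stopping time $S$,
\begin{gather}
\E[X^b_{S+t}\one_{S+t<\tau_0}\mid\F_S]\le C(e^{-ct}X^b_S+1),\qquad \E[\Lambda_t\one_{t<\tau_0}]\le C(Ne^{-ct}+1),\label{eq:first}\\
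\E[X^1_t\one_{t<\tau}]\le C(N^{3/4}e^{-ct/\log N}+\log N).\label{eq:X1}
\end{gather}
Initially, $X^b_0+X^1_0\le CN^{3/4}$ and $X^2_0\le CN^{9/4}$.
\end{lemma}

\begin{proof}
The initial bounds and $\Lambda_0\le CN$ follow from Assumption \ref{ass}. The drift of $X^b$ is at most $(\chi(b)+C\delta_t)X^b+C$, and $\chi(b)<0$. Next,
\[
-f(\bar v)\le f'(1)(1-\bar v)+C(1-\bar v)^2,\qquad (1-\bar v)^2\le1-m+\delta_t(1-\bar v).
\]
So the drift of $\Lambda$ is at most $(f'(1)+C\delta_t)\Lambda+C$. This proves \eqref{eq:first}. The drift bound for $X^b$ is uniform as $b\uparrow1$. For $b=1-1/\log N$ we have $\chi(b)\le-c/\log N$, and $X^1\le CX^b$ before $\tau$. This gives \eqref{eq:X1}.
\end{proof}

\begin{lemma}\label{lem:flux}
Let $c_*=(1-\lambda)k_0>0$, and let $\cN^1$ be the martingale part of $X^1$. Then
\begin{equation}\label{eq:flux}
\E\sup_{t\le\tau}|X^1_t-c_*t-\cN^1_t|=o(N).
\end{equation}
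For $b>1$ and any stopping time $S$,
\begin{equation}\label{eq:occ}
\E\int_0^{S\wedge\tau}X^b_t\,dt\le C_b\,e^{(b-1)R}\big(\E[S\wedge\tau]+o(N)\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $e^x\tilde f(m)=-(e^x(m'+\lambda m))'$ has integral $c_*$, and $\chi(1)=0$. So the drift of $X^1$ is $c_*+O(\delta_t(1+X^1_t))$. By \eqref{eq:X1}, the error terms, the jumps and $X_0^1$ have total expectation $o(N)$. This proves \eqref{eq:flux}.

Up to time $\tau$, $e^{-(b-1)R}e^{bx}\le e^x$ on the support of $\bar v$. Hence $e^{-(b-1)R}X^b$ is at most $X^1$, has jumps $O(\delta_nX^1_{n-})$, and has drift $\chi(b)e^{-(b-1)R}X^b+O(1+\delta_tX^1)$. As $\chi(b)>0$, optional stopping and \eqref{eq:flux} give \eqref{eq:occ}.
\end{proof}

The next proof adapts the Laplace functional method of Iscoe \cite{Isc}, applied to Wright--Fisher noise in \cite{Tri,MMR}.

\begin{lemma}\label{lem:support}
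For any stopping time $S$,
\[
\bP(\tau_1\le S,\ \tau_1<\tau_0\wedge T_N)\le Ce^{-K}N^{-1}\E[S\wedge\tau]+o(1).
\]
\end{lemma}

\begin{proof}
On $\{n\le\tau\}$, $\bar v_n$ vanishes beyond $R-1$. For $\beta\in(0,1)$, the $C^{1,1}$ function $g(y)=(\beta+\sinh^2y^+)^{-1}$ satisfies $|g'|\le2(g+g^2)$ and $g''\le8(g+g^2)$. On $[n,n+1)$ let
\[
g_t(x)=g(R_t-x),\qquad A_t=NAe^{A(n+1-t)},\qquad \Xi_t=A_t\ip{g_t,\bar v_t}.
\]
Before $\tau_0$ we have $\bar v_t\le\frac12$ where $g_t\ge1$. So the drift of $\Xi$, minus half its quadratic variation rate, is at most
\[
A_t\big\langle-Ag_t+C(g_t+g_t^2)-\tfrac A4g_t^2\one_{g_t\ge1},\ \bar v_t\big\rangle\le-\beta^{-2}\int_{R_t}^\infty\bar v_t\,dx
\]
for a large constant $A$. Therefore $\exp(-\Xi_t-\beta^{-2}\int_n^t\int_{R_s}^\infty\bar v_s\,dx\,ds)$ is a bounded submartingale up to $(n+1)\wedge\tau_0$. Also $\Xi_n\le CNe^{-2R}X^2_n$. Letting $\beta\to0$, the conditional probability that the barrier is crossed in this interval is at most $CNe^{-2R}X_n^2$.

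The drift of $X^2$ is at most $CX^2$. Hence, for $n\ge1$,
\[
\E[X_n^2\one_{n\le S\wedge\tau}]\le C\,\E\int_{n-1}^nX^2_t\one_{t<S\wedge\tau}\,dt .
\]
Sum over $n$, and use \eqref{eq:occ} and $Ne^{-2R}X_0^2\to0$.
\end{proof}

\section{Stability of the manifold}\label{sec:stab}

\subsection{Proof of Proposition \ref{prop:apriori}}

Define $\tilde Z^n$ like $Z^n$, with $G$ in place of $P$. On $[n,n+1]$ we have $Z^n_t=\tilde Z^n_t+\int_n^tP_{t-s}(f'(m)\tilde Z^n_s)ds$, so it suffices to bound $\tilde Z^n$. For $k\in\mathbb Z$, let $\Delta_{n,k}$ be the supremum of $|\tilde Z^n|$ over $[n,n+1]\times[k,k+1]$. Put
\[
a_t(k)=\one_{t<\tau}\int\frac{\bar v_t(y)}{\cosh4(y-k)}\,dy\quad(k\ge0),
\]
and use $1-\bar v_t$ in place of $\bar v_t$ for $k<0$. Let $a^*_{n,k}=\sup_{t\in[n,n+1)}a_t(k)$. We claim that, for $\beta\in(0,1)$ and $r\ge2$,
\begin{equation}\label{eq:cell}
\E\Delta_{n,k}^r\le(C_\beta r/N)^{r/2}\,\E(a^*_{n,k})^{(1-\beta)r/2}.
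\end{equation}

To see this, let $g_s(y)$ be the integrand of $\tilde Z^n_t(x)-\tilde Z^n_{t'}(x')$. By H\"older's inequality and $0\le\bar v\le1$,
\[
\ip{g_s^2,\bar v_s(1-\bar v_s)}\le C\|g_se^{2|\cdot-k|}\|_{L^{2/\beta}}^2\,a_s(k)^{1-\beta}\qquad(s<\tau).
\]
By Gaussian scaling, the time integral of the squared norm is at most $C(|x-x'|+|t-t'|^{1/2})^\beta$. Burkholder's inequality, whose $L^r$ constant is $C\sqrt r$, and Kolmogorov's chaining argument give \eqref{eq:cell} for $r\ge r_0(\beta)$. They also give it conditionally on $\F_n$, with both sides stopped at any stopping time. Lenglart's inequality \cite[IV.4.7]{RY} says that such a domination by a continuous increasing process survives, up to a constant, when both sides are raised to a power in $(0,1)$. This covers $r<r_0$.

The drift of $a_t(k)$ is at most $Ca_t(k)$, so $\bP(a^*_{n,k}>y)\le C\E a_n(k)/y$. Also $a^*_{n,k}\le\bar a_k:=Ce^{-\theta k^+-3(k-R)^+}$. Integrating over $y$,
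\begin{equation}\label{eq:astar}
\E(a^*_{n,k})^q\le C_q(\E a_n(k))^q\quad(q<1),\qquad \E(a^*_{n,k})^q\le C\bar a_k^{\,q-1}\E a_n(k)\quad(q\ge\tfrac32).
\end{equation}
Lemma \ref{lem:first} gives
\begin{equation}\label{eq:asum}
\sum_n\E a_n(k)\le CNe^{-(1-\beta)k}\quad(k\ge0),\qquad \sum_n\sum_{k<0}\E a_n(k)\le CN .
\end{equation}
Take $r=4$ and $\beta$ small. By \eqref{eq:theta},
\[
\sum_n\E\nu_n^4\le\frac CN\Big(1+\sum_{0\le k\le R}e^{(3\theta-1+2\beta)k}\Big)\le C(N^{-1}+N^{6\theta-3+5\beta})\le C(N^{-1}+z^{5/2}).
\]
Next take $r=2$, with $(1-\beta)^2>2\theta$. By \eqref{eq:cell}--\eqref{eq:asum} and Jensen's inequality in $n$, the cells $k\ge0$ contribute $O(1)$ to $\sum_n\E\nu_n^2$. The cells $k<0$ contribute $O(1/N)$ to the sum of fourth moments, and hence $O(1)$ to $\sum_n\E\nu_n^2$ by Cauchy--Schwarz.

The bounds on $\rho_n^2$ and $\rho_n^4$ now follow from \eqref{eq:stab}, and the bound on $\rho_n^3$ from Cauchy--Schwarz. Finally $\bP(\tau=\tau_0)\le N^{4\kappa}\sum_n\E\nu_n^4\le Cz$, and Lemma \ref{lem:support} controls $\tau_1$. \qed

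\subsection{Proof of Proposition \ref{prop:shape}}

Let $A=\kappa\log N$. For $n\ge\ell$, write $Z^n=Z^{n,-}+Z^{n,+}$, according to whether the noise acts on $y\le A$ or on $y>A$.

\paragraph{Gaussian bounds.}
By \eqref{eq:delta}, $\bar v_t(y)\le Ce^{-y^+}$ for $y\le A$ and $\ell\le t<\tau$. So for $Z^{n,-}$ and $k\ge0$, \eqref{eq:cell} holds with $Ce^{-k}$ in place of $a^*_{n,k}$. Take $r=\log N$ and sum over $n$ and $k$, using \eqref{eq:astar} and \eqref{eq:asum} for the other terms. This gives
\[
\sum_{n\ge\ell}\E\sup_{t\in[n,n+1]}\big(\|Z^{n,-}_t\|^r+\|Z^n_t\|_\infty^r\big)\le N(Cr/N)^{r/2}.
\]
Hence
\begin{equation}\label{eq:gauss}
\max_{n\ge\ell}\sup_{t\in[n,n+1]}\big(\|Z^{n,-}_t\|+\|Z^n_t\|_\infty\big)=\OP\big(\sqrt{\log N/N}\big).
\end{equation}

\paragraph{The mass near the edge.}
Choose $\gamma\in(\lambda^+,\frac12)$ with $c_0:=2\gamma-1+\kappa/4>0$. Put
\[
\phi(x)=e^{\gamma(x-R)}(1+e^{A-x})^{-1/4},\qquad Y_t=N\ip{\phi,\bar v_t}\one_{t<\tau}.
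\]
The ratio $\phi'/\phi$ is decreasing and lies in $[\gamma,\frac34]$, so $\phi''-\alpha\phi'+\lambda\phi\le-c\phi$. By \eqref{eq:weak} and \eqref{eq:ft}, the drift of $Y$ is at most $(C\delta_t-c)Y+CN^{-c_0}$. Its quadratic variation rate is at most $N\ip{\phi^2,\bar v}$.

Fix $p\ge8$ with $p\gamma\ge2$ and $pc_0\ge2$. By H\"older's inequality,
\[
N\ip{\phi^2,\bar v}\le Y^{\frac{p-2}{p-1}}(N\ip{\phi^p,\bar v})^{\frac1{p-1}}\le Y^{\frac{p-2}{p-1}}(Ne^{-2R}X^2)^{\frac1{p-1}} .
\]
It\^o's formula and Young's inequality bound the drift of $Y^p$ by
\[
(C\delta_t-c)Y^p+CN^{-2}+CNe^{-2R}X^2 .
\]
By \eqref{eq:occ}, the last term has bounded expected integral over $[0,\tau]$. Since $Y_0\le CN$,
\begin{equation}\label{eq:Y}
\sum_{n\ge\ell}\E Y_n^p+\int_\ell^\infty\E Y_t^p\,dt\le C .
\end{equation}

\paragraph{The noise near the edge.}
Let $F_n=\int e^{\lambda_*x^+}|P_1Z^{n,+}_{n+1}(x)|\,dx$. The stochastic integral $P_1Z^{n,+}_{n+1}(x)$ has quadratic variation at most
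\[
CN^{-2}\sup_{A\le y\le R}\big(e^{-4|x-y|}e^{\gamma(R-y)}\big)\int_n^{n+1}Y_s\,ds .
\]
Recall that $\gamma/2<\lambda_*$ and $e^{\lambda_*R}/N\le Cz$. The inequalities of Minkowski and Burkholder give, for fixed $r\ge1$,
\[
\E[F_n^r\mid\F_n]\le Cz^r\,\E\Big[\Big(\int_n^{n+1}Y_s\,ds\Big)^{r/2}\Bigm|\F_n\Big].
\]
We also have $\E[Y_t\mid\F_s]\le C(e^{-c(t-s)}Y_s+N^{-c_0})$. So if $\mathcal I\subset[\ell,\infty)$ consists of $\ell$ consecutive integers and $n\in\mathcal I$, then
\[
\E\Big[\sum_{j\in\mathcal I,\,j\ge n}F_j\Bigm|\F_{n+1}\Big]\le F_n+Cz\big(Y_{n+1}^{1/2}+\ell N^{-c_0/2}\big).
\]
Let $\Xi$ be the maximum of the right side over $n\in\mathcal I$. The Garsia--Neveu lemma \cite[VI.99]{DM} states that if these conditional tail sums are at most $\E[\Xi\mid\F_{n+1}]$, then $\E(\sum_{\mathcal I}F_j)^r\le r^r\E\Xi^r$. Take $r=2p$, sum over disjoint windows $\mathcal I$, and use \eqref{eq:Y}. We obtain
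\begin{equation}\label{eq:F}
\max_{n\ge2\ell}\ \sum_{j=n-\ell}^{n}F_j=\OP(z).
\end{equation}

If $0<\alpha\le2\lambda_*$, then $N^{-1}\int_A^Re^{\alpha y}\bar v_s\,dy\le Cz^2Y_s$ and $\|G_t(\cdot,y)\|_{2,\alpha}^2\le Ct^{-1/2}e^{\alpha y}$. The Burkholder and Kolmogorov inequalities in this Hilbert norm then give
\[
\E\sup_{t\in[n,n+1]}\|Z^{n,+}_t\|_{2,\alpha}^{2p}\le Cz^{2p}\int_n^{n+1}\E Y_s^p\,ds .
\]
With \eqref{eq:gauss} and \eqref{eq:Y}, we have in all cases
\begin{equation}\label{eq:Zd}
\max_{n\ge\ell}\sup_{t\in[n,n+1]}\dn{Z^{n,\pm}_t}=\OP(\epsilon).
\end{equation}

\paragraph{Conclusion.}
Apply Lemma \ref{lem:rec} from time $\ell$. For $n\ge2\ell$,
\[
w_{(n+1)-}=Z^n_{n+1}+\sum_{j=n-\ell}^{n-1}P_{n-j}\Pi Z^j_{j+1}+O(d_{n+1}+e^{-c\ell}).
\]
The remainder is $\OP(z)$ uniformly in $n$, by \eqref{eq:maxrho}. The terms $Z^{j,-}$ sum geometrically, by \eqref{eq:gap} and \eqref{eq:gauss}.

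The semigroup $P_t$ contracts $\|\cdot\|_{2,\alpha}$, because $\varphi^{-1}P_t\varphi$ is Markov with invariant density $\varphi\psi$. Together with \eqref{eq:ker2}, this gives $\dn{P_tg}\le C\int e^{\lambda_*x^+}|g|\,dx$ for $t\ge1$. Thus $\dn{P_{n-j}\Pi Z^{j,+}_{j+1}}\le CF_j$ for $j\le n-2$. For $j=n-1$ we add $C\dn{Z^{j,+}_{j+1}}$ to this bound.

By \eqref{eq:F} and \eqref{eq:Zd}, $\dn{w_{(n+1)-}}=\OP(\epsilon)$ uniformly in $n$. The same holds for $\eta_{n+1}-\eta_n=\ip{\psi,Z^n_{n+1}}+O(d_{n+1})$, and hence for $\dn{w_{n+1}}$. Gronwall's lemma in \eqref{eq:mild} extends the bound to non-integer times. \qed

\section{Motion along the manifold}\label{sec:motion}

\subsection{Proof of Proposition \ref{prop:drift}}

We again use Lemma \ref{lem:rec} from time $\ell$. Let $y_s=P_sw_n+Z^n_{n+s}$ for $s\ge0$. If $n+1\le\tau$, iterating \eqref{eq:mild} gives
\[
w_{(n+1)-}=y_1+\frac12\int_0^1P_{1-s}(f''(m)y_s^2)\,ds+O(\rho_n^3).
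\]
Apply Proposition \ref{prop:phase} to $w_n$ and to $w_{(n+1)-}$. We find
\begin{gather*}
\zeta(v_{n+1})-\zeta(v_n)=\M_{n+1}-\M_n+\Gamma_n+O(\rho_n^3),\\
\Gamma_n=-\frac\alpha4\big(\ip{\psi,y_1}^2-\ip{\psi,w_n}^2\big)+\frac12\int_0^\infty\ip{\psi f''(m),y_s^2-(P_sw_n)^2}\,ds .
\end{gather*}
The cubic errors sum to $\OP(z)$. Also $\ip{\psi,w_n}=O(\rho_{n-1}^2)$ by \eqref{eq:hat} applied from time $n-1$, so $\max_n|\zeta(v_n)-\eta_n|=\OP(z)$. It remains to sum the $\Gamma_n$.

Use \eqref{eq:orth} and \eqref{eq:ker} for $t\ge1$, and the Gaussian bound for $t\le1$. For some $\beta>0$ they give
\[
|\ip{\psi f''(m),P_t(\cdot,y)^2}|\le Ct^{-1/2}e^{-ct}e^{2\theta y^+-\beta y^-},\qquad |\Upsilon(y)|\le Ce^{2\theta y^+-\beta y^-}.
\]
In particular $\mu$ is finite. By It\^o's isometry and Fubini's theorem,
\[
\E[\Gamma_n\mid\F_n]=\frac1N\E[b_n(\Upsilon)\mid\F_n],\qquad b_n(g):=\int_n^{n+1}\ip{g,\bar v_s(1-\bar v_s)}\one_{s<\tau}\,ds .
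\]
Since $|\Gamma_n|\le C\rho_n^2$ and $\sum\E\rho_n^4\le Cz^2$, Doob's inequality lets us replace $\Gamma_n$ by its conditional mean, at a total cost $\OP(z)$.

Let $\Upsilon_1$ be the restriction of $\Upsilon$ to $y\le\frac32\log N$. By \eqref{eq:first} with $b$ close to $1$, and by \eqref{eq:theta},
\[
\E[\ip{|\Upsilon-\Upsilon_1|,\bar v_s+m}\one_{s<\tau}]\le CN^{-\frac32(b-2\theta)}\le Cz\qquad(s\ge\ell).
\]
So we may replace $\Upsilon$ by $\Upsilon_1$, both in $b_n$ and in $\mu$. Next,
\begin{equation}\label{eq:dual}
\int|\Upsilon_1|e^{-\theta y^+}dy\le CN^{3\theta/2}\le CNz .
\end{equation}
Hence $|b_n(\Upsilon_1)|\le C(1+Nz\rho_n)$, and removing the conditional expectations again costs $\OP(N^{-1/2}+z)$.

With $g=\Upsilon_1(1-2m)$ we have
\[
\ip{\Upsilon_1,\bar v(1-\bar v)-m(1-m)}=\ip{g,w}+O(Nz\|w\|^2).
\]
Since $\sum\rho_n^2=\OP(1)$, it suffices to show that $\max_n|\int_\ell^n\ip{g,w_s}ds|=\OP(Nz)$. By \eqref{eq:hat} and the recursion for $\hat w$,
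\begin{align*}
\int_j^{j+1}w_s\,ds&=\int_0^1(P_s\hat w_j+Z^j_{j+s})\,ds+O(d_{j+1}),\\
\sum_{j=\ell}^{n-1}\hat w_j&=(I-\Pi P_1)^{-1}\Big(\hat w_\ell-\hat w_n+\sum_{j=\ell}^{n-1}\Pi Z^j_{j+1}\Big).
\end{align*}
The inverse is bounded, by \eqref{eq:gap}. Pair with $g$ and use \eqref{eq:dual}. The boundary terms are $O(Nz)$, and the remainders sum to $\OP(Nz)$. The other terms form a martingale with increments at most $CNz\nu_j$, whose maximum is $\OP(Nz)$ by Doob's inequality. \qed

\subsection{Proof of Proposition \ref{prop:clock}}

Let $g_H(t)=H^{-1}e^{-t/H}\one_{t\ge0}$. Then $\|g_H\|_{L^1}=1$ and $\|g_H\|_{L^2}^2=1/(2H)$. We extend processes by zero outside $[\ell,\tau)$, and estimate their convolutions with $g_H$ in $L^2([\ell,\tau))$. A term of size $O(\rho_{\lfloor t\rfloor})$ contributes $\OP(1)$ to the squared norm. If $\lambda\le0$, then $V_t-\sigma^2$ is such a term, and we are done.

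Let $\lambda>0$. Since $2\lambda<1$, there is a constant $c_1$ such that $\psi^2(1-2m)-c_1e^{2\lambda x}$ is integrable. Thus
\[
V_t-\sigma^2=c_1U_t+O(\rho_{\lfloor t\rfloor}),\qquad U_t=\int e^{2\lambda x}w_t\,dx .
\]
Let $c_2=-\chi(2\lambda)>0$. By \eqref{eq:weak}, and because $\lambda<\theta$,
\begin{equation}\label{eq:U}
dU_t=\big(-c_2U_t+O(\rho_{\lfloor t\rfloor})\big)dt+d\cN_t
\end{equation}
between integer times. The jumps satisfy $|U_n-U_{n-}|\le C\rho_{n-1}(1+|U_{n-}|)$. The martingale satisfies
\[
\E\ip{\cN}_\tau\le\frac1N\E\int_\ell^\tau X^{4\lambda}_t\,dt\le CH^2 .
\]
Indeed, the middle term is at most $CN^{8\lambda-2}$ by \eqref{eq:occ} if $\lambda>\frac14$, and at most $C\log N$ by \eqref{eq:X1} otherwise.

Put $U_n^*=\sup_{[n,n+1)}|U|$ and $\cN_n^*=\sup_{[n,n+1]}|\cN-\cN_n|$. Variation of constants gives
\[
U^*_n\le|U_n|+C(\rho_n+\cN^*_n),\qquad |U_{n+1}|\le(e^{-c_2}+o(1))|U_n|+C(\rho_n+\cN^*_n).
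\]
As $U_\ell=\OP(1)$ by \eqref{eq:first}, it follows that $\sum(U_n^*)^2=\OP(H^2)$.

Now solve \eqref{eq:U}, including the jumps, for $U_t\,dt$, and convolve with $g_H$. The squared norms of the resulting terms are bounded as follows.
\begin{itemize}
\item After integration by parts, $dU$ contributes at most $CH^{-2}(\sum(U_n^*)^2+HU_\ell^2)=\OP(1)$.
\item The term $d\cN$ contributes at most $\E\ip{\cN}_\tau/(2H)\le CH$ in expectation.
\item The $O(\rho)$ parts of the drift and of the jumps contribute $\OP(1)$.
\item The rest of the jumps contribute at most $CH^{-1}(\sum\rho_nU^*_n)^2$, which is $\OP(H)$ by Cauchy--Schwarz.
\end{itemize}
This proves the proposition. \qed

\section{Lower bounds: proof of Theorem \ref{thm:low}}\label{sec:low}

Take $\lambda_*=\lambda\vee\frac14$. Since $\max_{n\le NT}|\eta_n|=\OP(1)$, we may work with $\bar v$.

\subsection{Fluctuations in the bulk}

The term $\sqrt{\log N/N}$ in (a) and (b) matters only if $\lambda\le\frac14$, which we assume here. Let $d$ be the supremum over $t\in NI_N$ of $\inf_a\|\bar v_t-m_a\|_{L^1(-1,1)}$. A minimising $a$ is $O(\rho_{\lfloor t\rfloor})$, so $w_t=a\varphi+O(d+\rho_{\lfloor t\rfloor}^2)$ in $L^1(-1,1)$.

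Choose a non-zero $\phi\in C_c^\infty(-1,1)$ with $\ip{\phi,\varphi}=0$, and let $\cN=\iint\phi\,dM$. For $t\in[n,n+1)$,
\[
\cN_t-\cN_n=\ip{\phi,w_t-w_n}-\int_n^t\big(\ip{L^*\phi,w_s}+\ip{\phi,Q(w_s)}\big)ds=O(d+\rho_n^2),
\]
because $L^*\phi$ is also orthogonal to $\varphi$. On the other hand, for $\ell\le t<\tau_0$, $\cN$ is a Brownian motion run at a rate between $c/N$ and $C/N$. Among $cN$ disjoint Brownian increments of variance $c/N$, one exceeds $c'\sqrt{\log N/N}$ with probability tending to $1$. By \eqref{eq:maxrho}, $\max\rho_n^2=\OP(N^{-1/2})$. Hence $d\gP\sqrt{\log N/N}$, which gives this term in both (a) and (b).

\subsection{The support and the weighted norm}

The upper bound in (c) follows from Proposition \ref{prop:apriori}. For the lower bound, \eqref{eq:X1} and \eqref{eq:flux} show that $\cN^1_{NT}=-c_*NT+o_{\bP}(N)$ on $\{\tau>NT\}$. By \eqref{eq:occ},
\[
\E(\cN^1_\tau)^2\le N^{-1}\E\int_0^\tau X^2_t\,dt\le Ce^KN^2 .
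\]
So $\bP(\tau_1>NT)\le Ce^K+o(1)$. Letting $K\to-\infty$ proves (c).

For $y>0$ let $S_y=\inf\{t\ge\log^2N:X^1_t\ge yN\}$. Then $X^1_{S_y\wedge\tau}\le2yN+X^1_{\tau\wedge\log^2N}$. Optional stopping in \eqref{eq:flux} gives
\begin{equation}\label{eq:hit}
\E[S_y\wedge\tau]\le 2yN/c_*+o(N).
\end{equation}
Thus $S=S_y<\tau\wedge NT$ with probability at least $1-Cy-Ce^{-K}-o(1)$. On this event, Cauchy--Schwarz gives, for every $a$,
\[
yN\le\int_{-\infty}^Re^x\bar v_S\,dx\le Ce^{a^+}\log N+Ce^{(1-\alpha/2)R}\|\bar v_S-m_a\|_{2,\alpha}.
\]
Either $\|\bar v_S-m_a\|_{2,\alpha}\ge c_{y,K}N^{\alpha-1}$, or $e^a\ge cyN/\log N$. In the second case $m_a-\bar v_S\ge c$ on $[a-1,a]$, so the norm is at least $ce^{\alpha a/2}\gg N^{\alpha-1}$. This completes the proof of (b).

\subsection{Sudden advances of the front}

It remains to prove (a) for $\lambda>\frac14$, when $z=N^{2\alpha-3}$. The oscillation of $\xi^N$ over intervals of length $\ell/N$ is $o_{\bP}(z)$. So it suffices to show that
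\begin{equation}\label{eq:jump}
\sup\{\|v_{t+\ell}-v_t\|_\infty:\ \log^2N\le t\le NT/2\}\gP z .
\end{equation}

\paragraph{One trial.}
Fix $y\in(0,1)$ and $K\le0$. The constants below do not depend on $K$. Put
\[
h=ye^{2\lambda R}/N,\qquad S=\inf\{t\ge\log^2N:X^{2\lambda}_t\ge h\}.
\]
Then $h\gg\ell$ and $\sqrt{h/N}=\sqrt y\,e^{\lambda K}z$. Before $\tau$ we have $X^1\le e^{(1-2\lambda)R}X^{2\lambda}$. So \eqref{eq:hit} gives $\E[S\wedge\tau]\le Cye^KN+o(N)$. Apply Lemma \ref{lem:support} to $S+1$, and use \eqref{eq:first} at time $\log^2N$. By Markov's inequality, the $\F_S$-measurable event
\[
\mathcal G=\big\{S\le NT/2,\ X^{2\lambda}_S\le2h,\ \bP(\tau>S+1\mid\F_S)\ge\tfrac12\big\}
\]
has probability at least $1-Cy-o(1)$.

On $\mathcal G$, freeze the frame at $\eta_{\lfloor S\rfloor}$, and write $\tilde w$ and $\tilde M$ for $w$ and $M$ in that frame. Until $(S+\ell)\wedge\tau_0$ the two frames differ by $o(1)$. Fix a non-negative $\phi\in C_c^\infty$ with $\ip{\phi,\varphi}=1$, and let
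\[
\cN_t=\int_S^{t\wedge\tau_0}\!\!\int P^*_{S+\ell-s}\phi(x)\,\tilde M(ds\,dx),\qquad S\le t\le S+\ell .
\]
By \eqref{eq:ker} and \eqref{eq:ker2}, $P^*_t\phi(x)\le Ce^{\lambda x^+-\beta x^-}$. So \eqref{eq:first} gives $\E[\cN_{S+\ell}^2\mid\F_S]\le Ch/N$.

For $s\le(S+1)\wedge\tau$, \eqref{eq:ker} gives $P^*_{S+\ell-s}\phi\ge\psi/2$ on $[0,R+1]$. Hence $d\ip{\cN}_s\ge N^{-1}(cX^{2\lambda}_s-C)ds$. The process $X^{2\lambda}/h$ starts in $[1,2]$. While it is below $4$ and $s<\tau$, it has bounded drift, jumps of size $o(1)$, and quadratic variation rate at most $4/y$. It therefore stays above $\frac12$ on $[S,(S+c_y)\wedge\tau]$ with conditional probability at least $\frac34$. Consequently
\[
\bP\big(\ip{\cN}_{S+\ell}\ge c_yh/N\mid\F_S\big)\ge\tfrac14 .
\]

By Burkholder's inequality, the conditionally centred variable $\cN_{S+\ell}/\sqrt{h/N}$ has its moment of order $3/2$ bounded below. Its second moment is bounded above. By the Paley--Zygmund inequality it cannot concentrate near a point: there is $p=p(y)>0$ such that, for every $\F_S$-measurable $\Xi$,
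\[
\bP\big(|\cN_{S+\ell}-\Xi|\ge2p\sqrt{h/N}\mid\F_S\big)\ge2p\quad\text{on }\mathcal G .
\]
If $\tau_0>S+\ell$, Duhamel's formula gives
\[
\ip{\phi,\tilde w_{S+\ell}-\tilde w_S}=\cN_{S+\ell}-\ip{\phi,\tilde w_S-P_\ell\tilde w_S}+O(\ell^3\max_n\rho_n^2).
\]
The remainder is $o_{\bP}(z)$ by \eqref{eq:maxrho}. After removing from $\mathcal G$ an $\F_S$-measurable set of probability $o(1)$, we conclude that
\begin{equation}\label{eq:trial}
\bP\big(\|\phi\|_{L^1}\|v_{S+\ell}-v_S\|_\infty\ge p\sqrt y\,e^{\lambda K}z\mid\F_S\big)\ge p\quad\text{on }\mathcal G .
\end{equation}

\paragraph{Many trials.}
Make this construction for $K_i=(i-k)D$, $1\le i\le k$, obtaining times $S^{(i)}$ and events $\mathcal G_i$. The drift of $X^{2\lambda}$ is at most $C$ on $[\ell,\tau_0)$. So the maximal inequality gives
\[
\bP\big(S^{(i)}\le NT/2,\ S^{(i+1)}<S^{(i)}+\ell\big)\le Ce^{-2\lambda D}+o(1).
\]
At least half of the $\mathcal G_i$ occur with probability at least $1-Cy-o(1)$. By successive conditioning, the probability that none of the events in \eqref{eq:trial} occurs is at most
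\[
Cy+(1-p(y))^{k/2}+Cke^{-2\lambda D}+o(1).
\]
Choosing $y$ small, then $k$ large, then $D$ large proves \eqref{eq:jump}. \qed

\section{Analysis of the deterministic flow}\label{sec:det}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
The estimate \eqref{eq:gap} is classical \cite{Sat}. We derive it from the diffusion with generator $\mathcal L=\varphi^{-1}L\varphi$, which also appears in \cite{EFHP}. This diffusion has bounded drift $\alpha+2\varphi'/\varphi$, positive continuous transition densities, and invariant density $\varphi\psi$.

Let $\omega>0$ be smooth and equal to $e^{-\theta x^++\beta x^-}$ for $|x|\ge1$. Then $L\omega/\omega$ tends to $\chi(\theta)<0$ at $+\infty$, and to $\beta^2-\alpha\beta+f'(1)<0$ at $-\infty$. So $\mathcal V=\omega/\varphi$ tends to infinity at both ends and satisfies $\mathcal L\mathcal V\le C-c\mathcal V$. Under these conditions, Harris' theorem \cite{HM} gives
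\[
|e^{t\mathcal L}g-\ip{\varphi\psi,g}|\le Ce^{-ct}\,\mathcal V\sup|g/\mathcal V| .
\]
Taking $g=w/\varphi$ and $\beta=0$ gives \eqref{eq:gap}. Taking $g=P_1(\cdot,y)/\varphi$ gives \eqref{eq:ker}.

If $\lambda_*>\lambda$, then \eqref{eq:ker2} follows from \eqref{eq:ker} with $\theta=\lambda_*$. Suppose $\lambda_*=\lambda$. The Gaussian bound gives $P_1(x,x')\le C\psi(x')/\psi(x)$. Since $P_t^*\psi=\psi$, we get $P_t(x,y)\le C\psi(y)/\psi(x)$ for all $t\ge1$. This proves \eqref{eq:ker2} on any half-line $x\ge-a$. For large $a$ we have $f'(m)<0$ on the complementary half-line, where the maximum principle extends the bound.

Finally, \eqref{eq:shift} holds for $G_t$ by differentiating the kernel. It passes to $P_t$ through $P_t=G_t+\int_0^tP_{t-s}f'(m)G_s\,ds$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rec}]
The bound on $\hat w_n$ follows from \eqref{eq:gap}. Suppose that $\rho_j\le\delta'$ for $n_0\le j\le n$, with $\delta'$ small. Let $y=w_{(n+1)-}=P_1w_n+Z^n_{n+1}+O(\rho_n^2)$ and $h=\ip{\psi,y}$. Then $|h|\le C\rho_n\le1$ and
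\[
w_{n+1}=(y+m-m_h)(\cdot+h)=(\Pi y)(\cdot+h)+O(\rho_n^2).
\]
By \eqref{eq:shift},
\[
P_s(w_{n+1}-\hat w_{n+1})=P_s\Pi P_1(w_n-\hat w_n)+O(s^{-1/2}\rho_n^2).
\]
Iterating with $s=1$, and then taking a general $s$, gives \eqref{eq:hat}. Hence
\[
\|w_{n+1}\|\le C(\|\hat w_n\|+\nu_n+d_{n+1}),\qquad d_{n+1}\le\delta'\sum_{n_0\le j\le n}e^{-c(n+1-j)}\rho_j .
\]
For small $\delta'$, the discrete Gronwall lemma gives \eqref{eq:stab} with a smaller $c$. If $\delta_*$ is small enough, this keeps $\rho_{n+1}\le\delta'$ whenever $\nu_{n+1}\le\delta_*$, which closes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:phase}]
Lemma \ref{lem:rec} with $Z=0$ shows that $\zeta=\zeta(m+w)$ exists and is $O(\|w\|)$. Write $w_t=\Phi_t(m+w)-m$, $w_\infty=m_\zeta-m$ and $r_t=w_t-w_\infty$. The same lemma gives $\|r_t\|\le Ce^{-ct}\|w\|$. We have $\partial_tr=Lr+Q(w_t)-Q(w_\infty)$, and the forcing is $O(e^{-ct}\|w\|^2)$. Pairing with $\psi$,
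\[
\ip{\psi,w_\infty}=\ip{\psi,w}+\int_0^\infty\ip{\psi,Q(w_t)-Q(w_\infty)}\,dt .
\]
Since $\ip{\psi,m''}=\alpha/2$, the left side is $\zeta+\frac\alpha4\zeta^2+O(|\zeta|^3)$. In particular $w_\infty=\ip{\psi,w}\varphi+O(\|w\|^2)$.

Solve for $\Pi r_t$ forwards from $0$, and for $\ip{\psi,r_t}$ backwards from infinity. This gives $r_t=P_t\Pi w+O(e^{-ct}\|w\|^2)$. As $f''$ is Lipschitz,
\[
Q(w_t)-Q(w_\infty)=\tfrac12f''(m)\big((P_tw)^2-\ip{\psi,w}^2\varphi^2\big)+O(e^{-ct}\|w\|^3).
\]
The expansion follows from \eqref{eq:orth}.

For $\zeta(u_0)$ we follow the method of \cite{FM,Rot}. For large $a$, the functions $u_0\vee m_a$ and $u_0\wedge m_{-a}$ are, after translation, within $\delta_*$ of $m$ in the norm with $\theta=\frac12$. So $\Phi_tu_0$ lies between two solutions that converge to shifts of $m$ in that norm. By parabolic regularity, it has a non-empty compact invariant limit set in our norm, lying between two shifts of $m$.

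On this set the energy $\int e^{\alpha x}(\frac12(\partial_xv)^2-\int_0^vf)\,dx$ is bounded; for $\alpha=0$ note that $\int_0^1f=0$. The energy decreases along the flow at rate $\|\partial_tv\|_{2,\alpha}^2$, so the set contains a stationary solution. That solution is a shift of $m$, because the unstable manifold of $(1,0)$ in the phase plane is one-dimensional. The orbit therefore comes within $\delta_*$ of a shift of $m$, and so it converges.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:coupling}}

We have $d\Theta=d\ip{\cN}-\Theta\,dt$. So $\tilde\cN=\int\Theta^{-1/2}d\cN$ has quadratic variation $q_t=t+\log\Theta_t$. By the Dambis--Dubins--Schwarz theorem, $\tilde\cN_t=B_{q_t}$ for a Brownian motion $B$. Let $E$ be the event $\{\int_0^{t_1+1}(\Theta_t-1)^2dt\le A\}$.

The function $e^t\Theta_t$ is non-decreasing and starts at $1$. Thus $\Theta\ge\Theta_t/e$ on $[t,t+1]$. If $\Theta_t=e^{-k}$ with $k>1$, then $t\ge k$ and $\Theta\le1/e$ on $[t-k+1,t]$. Hence $|\log\Theta|\le C_A$ on $[0,t_1]$ when $E$ occurs. On $E$ it follows that
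\begin{align*}
\ip{\cN-\tilde\cN}_{t_1}&=\int_0^{t_1}(\sqrt\Theta-1)^2dt+\int_1^{\Theta_{t_1}}(1-y^{-1/2})^2dy\le C_A,\\
\int_0^{t_1}\log^2\Theta\,dq&=\int_0^{t_1}\log^2\Theta\,dt+\tfrac13\log^3\Theta_{t_1}\le C_A .
\end{align*}
The first bound controls $\cN-\tilde\cN$ by Doob's inequality. For $t\le t_1$, $B_t-B_{t\wedge q_{t_1}}$ is an increment over a time at most $C_A$ after the stopping time $q_{t_1}$, so it is controlled too. It remains to bound $B_{q_t}-B_{t\wedge q_{t_1}}$.

Let $\varsigma$ be the right-continuous inverse of $q$, and put $D_u=|u-\varsigma_u|$. This process is adapted to the filtration of the time change. On $E$ we have $D\le C_A$ on $[0,q_{t_1})$ and $\int_0^{q_{t_1}}D_u^2du\le C_A$. Let $u_*$ be the minimum of $q_{t_1}$ and the first time at which $\int_0^uD^2$ exceeds this constant. For integers $j\ge-C_A$ put
\[
B^j_u=\int_0^{u\wedge u_*}\one_{2^{-j-1}<D\le2^{-j}}\,dB,\qquad \omega_j=\sup_{|u-u'|\le2^{-j}}|B^j_u-B^j_{u'}| .
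\]
Then $\ip{B^j}_\infty\le C_A4^j$. Apply Burkholder's inequality on consecutive intervals of length $2^{-j}$ and sum. This gives
\[
\E\omega_j^8\le C2^{-3j}\,\E\ip{B^j}_\infty\le C_A2^{-j}.
\]
If $u$ lies strictly between $t$ and $q_t$, then $t$ lies between $u$ and $\varsigma_u$, so $|u-t|\le D_u$. Between $t$ and $q_t$, the process $B^j$ therefore moves only within distance $2^{-j}$ of $t$, and the set $\{D=0\}$ contributes nothing. Hence on $E$
\[
\sup_{t\le t_1}|B_{q_t}-B_{t\wedge q_{t_1}}|\le\sum_j\omega_j .
\]
The right side has expectation at most $C_A$, and Markov's inequality completes the proof. \qed

\end{document}
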